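# Short Proofs of the Existence and Hardness of Core-Stable Data Exchanges

Claude

*Autonomous unpublished manuscript*

## Abstract

Organizations that exchange data gain from what they receive and bear a cost for what they give away. An arrangement among them lasts only if no group does better by leaving it. Song, Kulkarni, Shahkar and Chaudhury (NeurIPS 2025) showed that such a *core-stable* exchange exists when payoffs are concave and costs are convex, and that finding one is PPAD-hard. We give simpler proofs of both of their main theorems.

- **Existence.** Each agent proposes an exchange, and the disagreements between proposals serve as prices. Kakutani's theorem and a limit then give a core-stable exchange, without balanced games or Scarf's theorem.
- **Complexity.** We reduce from stable fractional hypergraph matching with one agent per vertex and one per hyperedge. The analysis rests on a single cancellation, and it gives PPAD-hardness already for coalitions of four agents.

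Changing one formula in the same reduction yields instances with no core-stable exchange, as well as the NP-hardness of deciding existence.

## 1 Introduction

The data needed to train a good model is often held by several organizations. Each would like access to the others' data, but granting access to its own has a cost, for instance in privacy or in competitive position. Song, Kulkarni, Shahkar and Chaudhury [SKSC25] model this trade-off as an exchange economy without money.

**Desiderata.** The goal in this economy is *core-stability*: no group should be able to withdraw and trade internally so that all its members gain. The two main theorems of [SKSC25] say when this goal is attainable and how hard it is to attain. Their proofs use a balanced game, several counterexamples and two separate reductions. We obtain both theorems from one fixed-point argument and one reduction.

### 1.1 Our Contributions

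**Data Exchange Model.** Let $N$ be a set of $n$ agents. An *exchange* $x$ specifies, for all $i\ne j$, the fraction $x_{i,j}\in[0,1]$ of $i$'s data that $j$ may use. Agent $i$ has utility
$$u_i(x)=p_i(x)-c_i(x).$$
The *payoff* $p_i$ depends only on the incoming shares $x_{j,i}$, and the *cost* $c_i$ only on the outgoing shares $x_{i,j}$. Both are nondecreasing, continuous, and zero at $0$. Continuity is also used in [SKSC25] and cannot be omitted (Remark 1).

**On the Existence of Core-Stable Exchanges.** The first theorem gives sufficient conditions for existence and shows that both are needed.

**Theorem 1** ([SKSC25, Theorem 1]). *Every instance with concave payoffs and convex costs has a core-stable exchange. The conclusion can fail if only concavity of the payoffs is dropped, and it can fail if only convexity of the costs is dropped.*

**Computational Results.** The second theorem contains the main technical result of [SKSC25]. We prove it in a slightly stronger form.

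**Theorem 2** (cf. [SKSC25, Theorem 2]).

1. *For monotone concave payoffs and monotone convex costs, finding a core-stable exchange is PPAD-hard. This remains true if only coalitions of at most four agents may deviate, and each member must gain more than a given $\alpha>0$ written in binary.*
2. *With non-concave payoffs and non-convex costs, deciding whether a core-stable exchange exists is NP-hard. This remains true if only one of the two conditions is dropped.*

The original reduction uses coalitions of five agents and exact stability, and the original NP-hardness proof drops both conditions. All functions in our hard instances are explicit and piecewise linear. Hence the value and supergradient queries of [SKSC25] can be answered in polynomial time.

Apart from linear programming and the NP-hardness of 3-SAT, we use two outside results. One is Kakutani's theorem. The other is the PPAD-hardness of the matching problem from which [SKSC25] also reduce.

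### 1.2 Related Work

**Data Exchange Economies.** Exchanges without sharing costs, subject to fairness constraints, are studied in [BGI+24, ACGM24]. Akrami and Chaudhury [AC26] recently proved PPAD-hardness for exchanges that must be both reciprocal and core-stable. Tang et al. [TSCM26] study stability in competitive markets. For the theorems above, the only earlier proofs we know are those of [SKSC25].

**Prices and the Core.** The existence proof in [SKSC25] verifies the hypotheses of Scarf's theorem [Sca67], which can itself be derived from Kakutani's theorem [SV91]. We apply Kakutani's theorem directly, borrowing two classical ideas. Prices respond to excess demand, as in [AD54]. Blocking is ruled out by adding up a coalition's budgets, as in [DS63, Fol70]. Personalized prices for joint ventures with concave valuations appear, in a model with money, in [HK15].

**Stable Hypergraph Matching.** Stable fractional matchings always exist [AF03], but finding one is PPAD-hard [KPR+13], even under strong restrictions [IK18, Csa22]. Recent work extends the hardness to integral matchings in unimodular hypergraphs [Csa26] and to the core in public-goods allocation [PV26].

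Our reduction is a simplification of the one in [SKSC25]. From it we take the source problem, the linear payoffs and threshold costs of vertex agents, and the use of a minimum and a maximum to couple shares. The rounding of approximate matchings is due to [IK18]. The link between stable matchings and kernels is standard [AH98, AF03], and the NP-hardness of finding kernels is due to Chvátal [Chv73]. We include short proofs of these last three facts.

## 2 Technical Overview

**Existence.** Suppose every agent proposes an exchange. Price the share from $i$ to $j$ at the amount $j$ requests minus the amount $i$ offers, and fine agents who run a deficit. Within any coalition the payments cancel, so some member could have proposed the coalition's deviation without a fine. Over all the proposals, the payments add up to the squared disagreement. A large fine therefore forces the proposals to nearly agree.

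**Core-Stability $\Rightarrow$ Stable Matching.** A fractional matching has one variable per hyperedge, whereas an exchange has many shares along it. In [SKSC25] these shares are made nearly equal. This takes a second auxiliary agent per hyperedge, a normalization of the exchange, and a comparison of two flows. It is followed by a separate estimate for each preference rank.

We leave the shares unequal. The agent of a hyperedge $e$ earns the least share it receives, called $f(e)$, and pays for the largest share it gives. It keeps some surplus $s$, so its vertices currently receive at most $f(e)-s$ from it. If they all devoted themselves to $e$, it could offer them almost $1-s$ and still gain. *The surplus cancels when these two amounts are compared.* What remains is an inequality about $f$ alone, and geometric weights turn it into stability for all ranks at once.

**Dropping Concavity or Convexity.** The same analysis applies when the functions are modified so that each vertex can effectively serve only one hyperedge. The core is then nonempty exactly when an *integral* stable matching exists. This gives the counterexamples and the NP-hardness together.

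## 3 Existence of Core-Stable Data Exchanges

**Basic notation and definitions.** Let $X$ be the cube of all exchanges, and write $a_+=\max(a,0)$. A *deviation* $(U,y)$ consists of a nonempty set $U\subseteq N$ and an exchange $y$ with $y_{i,j}=0$ unless $i,j\in U$.

**Definition 1** (Core-Stability). For $\alpha\ge0$, a deviation $(U,y)$ *$\alpha$-blocks* $x$ if $u_i(y)>u_i(x)+\alpha$ for every $i\in U$. It *blocks* $x$ if this holds with $\alpha=0$. An exchange is *core-stable* if no deviation blocks it.

**Fact 1** ([Kak41]). *A correspondence $\Phi$ from a nonempty compact convex subset of Euclidean space to itself, with closed graph and nonempty convex values, has a point $z\in\Phi(z)$.*

We prove the positive part of Theorem 1 here and give the counterexamples in Section 4.4.

**Proof of Theorem 1 (existence).** Given a real price $\pi_{i,j}$ for each ordered pair, define the *bill* of agent $i$ for an exchange $y$ by
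$$b_i(\pi,y)=\sum_{j\ne i}\bigl(\pi_{j,i}\,y_{j,i}-\pi_{i,j}\,y_{i,j}\bigr).$$
For a profile of proposals $z=(z^1,\dots,z^n)\in X^n$, set $\pi(z)_{i,j}=z^j_{i,j}-z^i_{i,j}$. Collecting the two terms that belong to each ordered pair gives
$$\sum_{i\in U}b_i(\pi,y)=0\ \text{ for every deviation }(U,y),\qquad \sum_{i\in N}b_i(\pi(z),z^i)=\|\pi(z)\|_2^2. \tag{1}$$

Fix an integer $k\ge1$ and let
$$\Phi(z)=\prod_{i\in N}\ \operatorname*{argmax}_{y\in X}\ \bigl[u_i(y)-k\cdot b_i(\pi(z),y)_+\bigr].$$
Each objective is continuous in $(z,y)$ and concave in $y$. So $\Phi$ has a closed graph and nonempty convex values, and Fact 1 gives a fixed point $z$. With $\pi=\pi(z)$, it satisfies
$$u_i(z^i)-k\cdot b_i(\pi,z^i)_+\ \ge\ u_i(y)\qquad\text{whenever } b_i(\pi,y)\le0. \tag{2}$$

Let $B$ be an upper bound on all utilities. Taking $y=0$ in (2) gives $b_i(\pi,z^i)\le B/k$. Hence $\|\pi\|_2^2\le nB/k$ by (1). Also by (1), every deviation $(U,y)$ has a member whose bill is at most zero. Therefore (2) gives
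$$\max_{i\in U}\bigl(u_i(z^i)-u_i(y)\bigr)\ge0\qquad\text{for every deviation }(U,y). \tag{3}$$

Let $k\to\infty$ along a subsequence on which the fixed points converge. The limit $z$ satisfies (3) and $\pi(z)=0$, so we may define $x_{i,j}=z^i_{i,j}=z^j_{i,j}$. Then $x$ agrees with $z^i$ on every share involving $i$, and so $u_i(x)=u_i(z^i)$. By (3), $x$ is core-stable. ∎

**Remark 1.** Continuity is necessary. Take two agents, each with cost equal to her outgoing share. Give each payoff $1$ if her incoming share is positive and $0$ otherwise, which is a concave function. If both shares are positive, halving them blocks. If exactly one is positive, its giver blocks alone. If neither is, sharing $1/2$ each way blocks.

## 4 The Complexity of Finding Core-Stable Data Exchanges

Let $H=(V,E)$ be a hypergraph with $m$ nonempty hyperedges, possibly repeated, and no isolated vertices. Each vertex $v$ has a strict order $\succ_v$ on the set $E(v)$ of hyperedges containing it. Let $d=\max_v|E(v)|$.

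**Definition 2** (Stable Matching). A function $f:E\to\mathbb R_{\ge0}$ is *$\varepsilon$-stable* if

- $\sum_{e\in E(v)}f(e)\le1+\varepsilon$ for every vertex $v$, and
- every hyperedge $e$ has a *witness* $v\in e$ with $\sum_{e'\succeq_v e}f(e')\ge1-\varepsilon$.

A *stable fractional matching* is a $0$-stable function. A *stable matching* is a set $M\subseteq E$ whose indicator function is $0$-stable.

**Fact 2** ([Csa22], building on [KPR+13, IK18]). *Finding a stable fractional matching is PPAD-hard, even if every hyperedge has at most three vertices and $d\le3$.*

### 4.1 The Reduction

Fix $0<\eta\le1/8$, and put
$$\alpha=\frac{\eta^d}{d+4},\qquad K=\frac{d+1}{\alpha},\qquad w_v(e)=1-\eta^{\,r_v(e)}.$$
Here $r_v(e)\in\{1,\dots,d\}$ is the rank of $e$ in $v$'s order, counted from the *worst* hyperedge. The weights thus lie in $(0,1)$ and increase with preference.

The agents are the vertices and the hyperedges of $H$. Let $U_e$ be the coalition consisting of the agent $e$ and the agents $v\in e$.

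**Payoff Functions.**
$$p_e(x)=\min_{v\in e}x_{v,e},\qquad p_v(x)=\sum_{e\in E(v)}w_v(e)\,x_{e,v}.$$

**Cost Functions.**
$$c_e(x)=\max_{v\in e}x_{e,v},\qquad c_v(x)=K\Bigl(\sum_{e\in E(v)}x_{v,e}-1\Bigr)_+.$$

All these functions are monotone and vanish at $0$. The payoffs are concave and the costs are convex. The next lemma uses only the following properties of $p_e$ and $c_v$, which will allow us to modify them later.

- **(i)** $0\le p_e(x)\le\min_{v\in e}x_{v,e}$, and $p_e(x)=1$ when this minimum is $1$.
- **(ii)** $c_v(x)\ge K\bigl(\sum_{e\in E(v)}x_{v,e}-1\bigr)_+$, and $c_v(x)=0$ when $v$ shares with at most one agent.

### 4.2 From Core-Stability to Stable Matching

**Lemma 1.** *Suppose that no single agent and no coalition $U_e$ can $\alpha$-block $x$. Then $f(e):=p_e(x)$ is $2\eta$-stable.*

**Proof.** An agent on her own has utility $0$, so $u_i(x)\ge-\alpha$ for all $i$. Since $p_v\le d$, this gives $c_v(x)\le d+1$. By (i) and (ii),
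$$\sum_{e\in E(v)}f(e)\le1+\alpha\le1+2\eta. \tag{4}$$

Fix a hyperedge $e$, let $s=u_e(x)$, and put $t=1-s-2\alpha$, so that $t<1$. We claim that some $v\in e$ has
$$u_v(x)\ge w_v(e)\,t-\alpha. \tag{5}$$
If $t\le0$, every $v\in e$ does. Otherwise, let $U_e$ deviate with $y_{v,e}=1$ and $y_{e,v}=t$ for all $v\in e$, and all other shares zero. Agent $e$ gets $1-t=s+2\alpha$, and each $v\in e$ gets $w_v(e)t$. This deviation does not $\alpha$-block $x$, so (5) holds for some $v$.

For this $v$ and each $e'\in E(v)$, we have $x_{e',v}\le c_{e'}(x)=f(e')-u_{e'}(x)$. Using $u_e(x)=s$, and $u_{e'}(x)\ge-\alpha$ for the other hyperedges, we get
$$u_v(x)\le\sum_{e'\in E(v)}w_v(e')f(e')-w_v(e)\,s+d\alpha.$$
On comparing this with (5), the terms in $s$ cancel:
$$\sum_{e'\in E(v)}w_v(e')f(e')\ \ge\ w_v(e)-(d+3)\alpha. \tag{6}$$

Let $r=r_v(e)$ and $F=\sum_{e'\succeq_v e}f(e')$. Hyperedges worse than $e$ have weight at most $1-\eta^{r-1}$, and the others have weight at most $1$. By (4), the left side of (6) is therefore at most $1-\eta^{r-1}+\alpha+\eta^{r-1}F$. Since $w_v(e)=1-\eta^r$ and $(d+4)\alpha=\eta^d\le\eta^r$, we obtain
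$$\eta^{r-1}F\ge\eta^{r-1}-2\eta^r.$$
Thus $F\ge1-2\eta$, and $v$ is a witness for $e$. ∎

### 4.3 PPAD-Hardness of Finding a Core-Stable Exchange

It remains to remove the error $2\eta$, which is a routine rounding step.

**Lemma 2** (cf. [IK18]). *If $\varepsilon<1/(m+1)!$, an $\varepsilon$-stable function $f$ can be turned into a stable fractional matching in polynomial time.*

**Proof.** Choose a witness $v(e)$ for each $e$. Minimize $\tau$ over $g\ge0$ and $\tau\ge0$ subject to
$$\sum_{e\in E(v)}g(e)\le1+\tau\quad(v\in V),\qquad \sum_{e'\succeq_{v(e)}e}g(e')\ge1-\tau\quad(e\in E).$$
The point $(f,\varepsilon)$ is feasible, so the optimum is at most $\varepsilon$. It is attained at a vertex of a polyhedron in $m+1$ variables with coefficients in $\{0,\pm1\}$. By Cramer's rule, the optimum is a fraction with denominator at most $(m+1)!$. Hence it is $0$, and any optimal $g$ is $0$-stable. ∎

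**Proof of Theorem 2(1).** Take $H$ as in Fact 2 and set $\eta=1/(8(m+1)!)$. All numbers in Section 4.1 have polynomially many bits, and $|U_e|\le4$ for every $e$. Let $x$ be an exchange that no coalition of at most four agents can $\alpha$-block. Every core-stable exchange has this property. Lemmas 1 and 2 turn $x$ into a stable fractional matching of $H$ in polynomial time. ∎

### 4.4 Non-existence and NP-Hardness

Now set $\eta=1/8$, so that $K=(d+1)(d+4)8^d>6d^2$. A *modified instance* is obtained from Section 4.1 by making one or both of the following replacements:
$$\textbf{(P)}\quad p_e(x)=\Bigl(3\min_{v\in e}x_{v,e}-2\Bigr)_+,\qquad\quad \textbf{(C)}\quad c_v(x)=K\Bigl(\sum_{e\in E(v)}x_{v,e}-\max_{e\in E(v)}x_{v,e}\Bigr).$$
Both functions are continuous, nondecreasing and zero at $0$. They satisfy (i) and (ii), so Lemma 1 still applies. Replacement (P) gives up only the concavity of payoffs. Replacement (C) gives up only the convexity of costs, and it does so whenever $d\ge2$.

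**Lemma 3.** *A modified instance has a core-stable exchange if and only if $H$ has a stable matching.*

**Proof.** We first show that in any exchange, with $f(e)$ denoting the payoff of $e$,
$$c_v\ \ge\ \frac K3\Bigl(\sum_{e\in E(v)}f(e)-\max_{e\in E(v)}f(e)\Bigr). \tag{7}$$
Under (C), this follows from (i) and monotonicity. Under (P), suppose $\ell$ hyperedges at $v$ have positive payoff. The bracket is zero if $\ell\le1$. Otherwise it is at most $\ell-1$, while $v$ gives more than $2/3$ to each of these hyperedges. Then (ii) gives $c_v\ge K(2\ell/3-1)\ge K(\ell-1)/3$.

*Suppose $x$ is core-stable.* Let $M=\{e:p_e(x)\ge1/(2d)\}$. If two members of $M$ contained $v$, then (7) would give $c_v(x)\ge K/(6d)>d\ge p_v(x)$, and $v$ would block alone. So the members of $M$ are disjoint. By Lemma 1, each $e$ has a vertex $v$ with $\sum_{e'\succeq_v e}p_{e'}(x)\ge3/4$. This sum has at most $d$ terms, so some $e'\succeq_v e$ lies in $M$. Thus $M$ is stable.

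*Suppose $M$ is stable.* Put $x_{v,e}=x_{e,v}=1$ for $v\in e\in M$, and set all other shares to zero. A vertex $v\in e\in M$ gets utility $w_v(e)$, and every other agent gets $0$.

Assume that $(U,y)$ blocks $x$, and write $f(e)=p_e(y)$. Under $y$, members of $U$ have positive utility and all other agents have utility zero. Hence $y_{e,v}\le c_e(y)\le f(e)$ whenever $v\in e$. In particular $f\not\equiv0$, since otherwise every payoff would vanish.

Choose $e$ with $f(e)$ largest. Every $v\in e$ has $y_{v,e}>0$ and so belongs to $U$. By (7), each such $v$ has
$$u_v(y)\le w_v(e)f(e)+\sum_{e'\in E(v)\setminus\{e\}}f(e')-c_v(y)\le w_v(e).$$
But the witness $v$ of $e$ under $M$ has $u_v(x)\ge w_v(e)$, a contradiction. ∎

**Kernels.** A *kernel* of a digraph is an independent set of nodes into which every other node has an arc. Given a digraph without loops or isolated nodes, form a hypergraph whose vertices are its arcs. For each node $a$, let $e_a$ be the set of arcs incident to $a$, and let the arc $(a,b)$ prefer $e_b$ to $e_a$. Here $d=2$.

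A family of hyperedges is disjoint exactly when the corresponding nodes are independent. Moreover, $e_a$ has a witness exactly when $a$ is chosen or has an arc to a chosen node. So the stable matchings of this hypergraph are the kernels of the digraph.

**Proof of Theorem 1 (counterexamples).** The directed triangle has no kernel. By Lemma 3, its instance with only (P), and its instance with only (C), have no core-stable exchange. ∎

**Proof of Theorem 2(2).** We follow [Chv73]. Given a 3-SAT formula, create a node for each literal and join complementary literals by arcs in both directions. For each clause, add a directed triangle with arcs from each of its nodes to each literal of the clause.

The true literals of a satisfying assignment form a kernel. Conversely, a kernel contains exactly one literal of each variable. It also contains a literal of each clause, since otherwise it would restrict to a kernel of that clause's triangle.

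By Lemma 3, the corresponding modified instance has a core-stable exchange exactly when the formula is satisfiable. This holds with (P), with (C), and with both. ∎

## 5 Discussion and Conclusion

Both main theorems of [SKSC25] follow from Kakutani's theorem and one encoding of hypergraph matchings. The existence proof needs only that each utility is continuous, concave, zero at $0$, and determined by the agent's own shares. Our counterexamples have six agents, while those of [SKSC25] have three; Theorem 1 does not specify the number. We have not revisited their pivoting algorithm or their result on verifying stability.

The tolerance $\alpha$ in Theorem 2 is exponentially small only because of Lemma 2. Lemma 1 works with constant $\alpha$ whenever $\eta$ and $d$ are constant. Thus any hardness result for $\varepsilon$-stable functions with constant $\varepsilon$ and bounded degree carries over to data exchange with constant additive error.
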